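\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PC}{\overline{\mathbb{P}}}
\newcommand{\EC}{\overline{\mathbb{E}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfK}{\underline{\mathbf{K}}}
\newcommand{\origin}{\mathbf{0}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
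\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}

\title{A Short Proof of the Shape Theorem for the Contact Process in a Dynamical Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on $\IZ^d$ with infection and recovery rates that are driven by a Markovian environment. Reitmeier and Seiler showed that four exponential growth estimates imply a shape theorem for the infected region and the coupled region, with a limit shape that is the same for all initial environments. We give a short and self-contained proof of this theorem. It works directly with first hitting times and uses no subadditive ergodic theorem. The proof also shows that two of the original hypotheses, worst-case monotonicity and reversibility of the environment, can be dropped.
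\end{abstract}
{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35; Secondary 82C22.}

\section{Introduction}

The contact process of Harris~\cite{Harris} is a basic model for an epidemic in a population with spatial structure. Each vertex of a graph hosts one individual, infections travel along the edges, and infected individuals recover after exponential waiting times. We refer to Liggett~\cite{Liggett} for the classical theory.

Individuals and their contacts change in the course of an epidemic. This can be modelled by letting the rates depend on a second Markov process, the background. Such models were studied by Broman~\cite{Broman}, Steif and Warfheimer~\cite{SW}, Linker and Remenik~\cite{LR}, and Seiler and Sturm~\cite{SS}, among others. We work in the framework of Reitmeier and Seiler~\cite{RS}, where both vertices and edges carry background states.

On $\IZ^d$ one expects a surviving infection to spread linearly and with a deterministic shape. Results of this type go back to Richardson~\cite{Richardson} and are usually derived from Kingman's subadditive ergodic theorem~\cite{Kingman}. When extinction is possible this theorem does not apply directly, because hitting times can be infinite and conditioning on survival destroys stationarity. Bramson and Griffeath~\cite{BrG} and Durrett and Griffeath~\cite{DG} overcame this by combining a restart construction with the superconvolutive method of Kesten and Hammersley~\cite{Kesten,Hammersley}. The work of Bezuidenhout and Grimmett~\cite{BG} extended the result of~\cite{DG} to every supercritical contact process. In order to treat static random environments, Garet and Marchand~\cite{GM} introduced the \textit{essential hitting time} and proved an almost subadditive ergodic theorem. The essential hitting time is also the basis of the later shape theorems of Deshayes~\cite{Deshayes}, of Deshayes and Siest~\cite{DS}, and of the main theorem of~\cite{RS}.

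The purpose of this article is to give a simpler proof of the last result, \cite[Theorem~3.1]{RS}. The proof has three main steps. A union bound shows that an infected vertex is soon infected again. Hence, shortly after a vertex is first hit, a surviving copy of the process starts from it. The resulting inequality between hitting times makes their variances summable along dyadic scales, and this yields the shape.

We carry out these steps for the infection that uses only those paths which are open for \textit{every} initial background. This process takes over the role of the worst initial background, whose existence is assumed in~\cite{RS}. As a result, Theorem~\ref{thm:shape} below needs no monotonicity in the background.

\section{The Model}

Let $V=\IZ^d$ with $d\geq1$, let $E$ be the set of nearest-neighbour edges and let $\origin$ be the origin. We write $\|\cdot\|$ for the $\ell_1$-norm and $\B_R:=\{x\in V:\|x\|\leq R\}$. Fix a finite set $S$, put $\Xi:=S^{V\cup E}$, and fix functions $\lambda:S^3\to[0,\infty)$ and $r:S\to[0,\infty)$.

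The \textit{contact process in a dynamical random environment} (CPDRE) is a pair $(\bfeta_t,\bfxi_t)_{t\geq0}$. The \textit{background} $\bfxi$ is an autonomous, translation invariant particle system of finite range on $\Xi$, and $\bfeta_t\subset V$ is the set of infected vertices. While the background is in state $\xi$, an infected vertex $x$ infects a neighbour $y$, respectively recovers, at rate
\begin{equation*}
\lambda_{(x,y)}(\xi):=\lambda\big(\xi(x),\xi(\{x,y\}),\xi(y)\big),\qquad\text{respectively}\qquad r_x(\xi):=r(\xi(x)).
\end{equation*}
As in~\cite{RS}, all initial conditions are coupled by a Poisson construction, which we recall in Section~\ref{sec:construction}. We write $\bfxi^\xi$ for the background started from $\xi$. The corresponding infection processes started from $\{\origin\}$ and from $V$ are denoted by $\bfeta^\xi$ and $\bfeta^{V,\xi}$. The vertices and edges that have forgotten the initial background by time $t$ form the set
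\begin{equation*}
\Psi'_t:=\big\{a\in V\cup E:\ \bfxi^{\xi_1}_s(a)=\bfxi^{\xi_2}_s(a)\text{ for all }s\geq t\text{ and all }\xi_1,\xi_2\in\Xi\big\}.
\end{equation*}

\begin{assumption}\label{ass:background}
There are $K,\kappa>0$ such that $\IP(a\notin\Psi'_t)\leq Ke^{-\kappa t}$ for all $a\in V\cup E$ and $t\geq0$.
\end{assumption}

Up to the value of $K$, this is \cite[Assumption~2.3(ii)]{RS}.

\section{Main Result}

\subsection{The Shape Theorem}

The extinction time and the first hitting time of $x\in V$ are
\begin{equation*}
\tau^\xi:=\inf\{t\geq0:\bfeta^\xi_t=\emptyset\}\qquad\text{and}\qquad t^\xi(x):=\inf\{t\geq0:x\in\bfeta_t^\xi\}.
\end{equation*}
With $Q:=[-\frac12,\frac12]^d$, the region hit by time $t$ and the permanently coupled region are
\begin{align*}
\bfH^\xi_t&:=\{x\in V:t^\xi(x)\leq t\}+Q,\\
\bfK^\xi_t&:=\{x\in V: x\notin\bfeta^{V,\xi}_s\setminus\bfeta^{\xi}_s\text{ for all }s\geq t\}+Q.
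\end{align*}

\begin{theorem}[Asymptotic Shape Theorem]\label{thm:shape}
Consider a CPDRE that satisfies Assumption~\ref{ass:background} and has $\IP(\tau^\xi=\infty)>0$ for at least one $\xi$. Assume that there are $A,B,M,c>0$ such that, for all $\xi\in\Xi$, $x\in V$ and $t\geq0$,
\begin{align}
\IP(\bfH^\xi_t\cap V\not\subset\B_{Mt})&\leq Ae^{-Bt},\label{AML}\\
\IP(t<\tau^\xi<\infty)&\leq Ae^{-Bt},\label{SC}\\
\IP\big(t^\xi(x)\geq \|x\|/c+t,\ \tau^\xi=\infty\big)&\leq Ae^{-Bt},\label{ALL}\\
\IP(\origin\notin\bfK^\xi_t,\ \tau^\xi=\infty)&\leq Ae^{-Bt}.\label{FC}
\end{align}
Then $\inf_\xi\IP(\tau^\xi=\infty)>0$, and there is a compact convex neighbourhood $U\subset\IR^d$ of the origin such that, for all $\xi\in\Xi$ and $\varepsilon\in(0,1)$,
\begin{equation*}
\IP\Big((1-\varepsilon)tU\subset\bfK^\xi_t\cap\bfH^\xi_t\subset\bfH^\xi_t\subset(1+\varepsilon)tU\ \text{ for all large }t\ \Big|\ \tau^\xi=\infty\Big)=1.
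\end{equation*}
\end{theorem}

In \cite[Theorem~3.1]{RS} the background is in addition reversible and reflection symmetric, and the process is \textit{worst-case monotone}. This means that one initial background produces a smaller infection than all others. Worst-case monotonicity is removed in \cite[Theorem~3.2]{RS} for backgrounds whose coordinates evolve independently. Theorem~\ref{thm:shape} contains both results. It also confirms the suggestion in \cite[Section~3.3]{RS} that fast coupling of the background should make this hypothesis unnecessary. For classes of models that satisfy \eqref{AML}--\eqref{FC} we refer to \cite[Sections~3.2 and~7]{RS}.

\subsection{Discussion}

The proof in \cite[Section~6]{RS} follows the scheme of~\cite{GM} and relies on that paper for several steps. It first establishes a shape theorem for essential hitting times. This requires moment bounds for these times and for their defect of subadditivity, as well as an almost subadditive limit theorem from~\cite{Deshayes}. A second set of estimates then compares essential and first hitting times. Models without recoveries need a separate argument.

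We avoid this machinery by accepting an error of order $\|x\|^{2/3}$ at distance $\|x\|$, which is still summable along dyadic scales after rescaling. With this much room, all atypical behaviour in the relevant space-time box can be excluded at once. One pathwise statement, Lemma~\ref{lem:reinfection}, then provides the growth bound, the continuity of the hitting times and the time needed for a restart. The limit is taken for truncated first hitting times, so there are no moments to estimate and no second family of times to compare with. The only results we quote are the Poisson construction and its strong Markov property.

Several ingredients are known, and we reprove them in the form we need. Combining a restart with a superconvolutive inequality is the strategy of \cite{BrG,DG}, and the second moment computation in Proposition~\ref{prop:limit} is that of Kesten and Hammersley \cite{Kesten,Hammersley}. From~\cite{GM} we take the idea of following a path backwards to find a surviving ancestor, the restart at the vertex $x$ itself together with the computation of its law, and the use of this restart for the coupled region. Lemma~\ref{lem:forget} is an observation from~\cite{SS}. The device of suppressing recoveries at the origin in Lemma~\ref{lem:transfer} comes from \cite[Section~6.5]{RS}. Finally, our sure paths are close in spirit to the auxiliary process built for independent updates in \cite[Section~6.6]{RS}.

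\medskip
\textbf{Outline of the article.} Section~\ref{sec:construction} recalls the construction of the CPDRE and defines sure paths. Section~\ref{sec:basic} shows that restricting the infection to these paths costs little. Theorem~\ref{thm:shape} is proved in Section~\ref{sec:shape}.

\section{Construction of the Process}\label{sec:construction}

We use the construction of \cite[Section~4]{RS}. It is based on a translation invariant Poisson process $\Delta$ that consists of three independent families of marks.

The \textit{background marks} are those of a random mapping representation of $\bfxi$, so each of them applies a local map to the current background. Almost surely they define continuous maps $\Phi_{s,t}:\Xi\to\Xi$ for $0\leq s\leq t$, where $\Phi_{s,t}$ is determined by the marks in $(s,t]$ and $\Phi_{t,u}\circ\Phi_{s,t}=\Phi_{s,u}$; see \cite[Chapter~4]{Swart}. The background is $\bfxi^\xi_t=\Phi_{0,t}(\xi)$.

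The \textit{arrows} from $x$ to a neighbour $y$ are the points $(t,\ell)$ of a unit rate Poisson process on $(0,\infty)\times(0,\max\lambda]$. The \textit{recovery marks} at $x$ are the points $(t,\ell)$ of a unit rate Poisson process on $(0,\infty)\times(0,\max r]$. An arrow is \textit{$\xi$-active} if $\ell\leq\lambda_{(x,y)}(\bfxi_t^\xi)$, and a recovery mark is \textit{$\xi$-active} if $\ell\leq r_x(\bfxi^\xi_t)$. Grouping the labels $\ell$ into intervals gives the finitely many types of marks used in~\cite{RS}.

\begin{definition}
A \textit{$\xi$-path} from $(x,s)$ to $(y,t)$ is a right-continuous step function $\gamma:[s,t]\to V$ with $\gamma(s)=x$ and $\gamma(t)=y$ which, during $(s,t]$, jumps only along $\xi$-active arrows and meets no $\xi$-active recovery mark. Here $\xi$ is the background at time $0$, even if $s>0$. A path is \textit{sure}, or a \textit{$*$-path}, if it is a $\xi$-path for every $\xi\in\Xi$.
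\end{definition}

For $\zeta\in\Xi\cup\{*\}$ let $\bfeta^\zeta_t$ be the set of all $y$ for which a $\zeta$-path leads from $(\origin,0)$ to $(y,t)$. Starting from $V\times\{0\}$ instead gives $\bfeta^{V,\xi}_t$. We define $\tau^*$ and $t^*(x)$ from $\bfeta^*$ as before. Note that $\bfeta^*_t\subset\bfeta^\xi_t$ for all $\xi$.

Since arrows occur at bounded rate, only finitely many vertices can be reached from a given point in bounded time. In particular, each $\bfeta^\zeta$ is a right-continuous jump process of finite sets. It is adapted to the completed filtration $(\cF_t)_{t\geq0}$ of $\Delta$. For $\zeta=*$ this follows from the continuity of $\Phi_{0,t}$, since whether a mark is active for all $\xi$, or for some $\xi$, can be tested on a countable dense subset of $\Xi$.

Let $\theta_{x,u}\Delta$ consist of the marks after time $u$, translated by $(-x,-u)$. If $u$ is a stopping time, then on $\{u<\infty\}$ this is a copy of $\Delta$ that is independent of $\cF_u$. By the flow property, the $\xi$-paths after time $u$ are the translates of the $\xi'$-paths of $\theta_{x,u}\Delta$, where $\xi'=\bfxi^\xi_u(x+\cdot)$. This has two consequences. First, the estimates \eqref{AML}--\eqref{FC}, being uniform in $\xi$, also apply to the infection restarted from $(x,u)$. Second, a sure path of $\theta_{x,u}\Delta$ translates to a sure path of $\Delta$. Thus, for all $\zeta\in\Xi\cup\{*\}$,
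\begin{equation}\label{eq:glue}
x\in\bfeta^\zeta_u\quad\Longrightarrow\quad x+\bfeta^*_t(\theta_{x,u}\Delta)\subset\bfeta^\zeta_{u+t}\quad\text{for all }t\geq0.
\end{equation}

\section{Basic Properties of Sure Paths}\label{sec:basic}

From now on the hypotheses of Theorem~\ref{thm:shape} are in force. The constants $A,B>0$ may change from line to line, but they depend only on the model. The constants $M$ and $L:=1+1/c$ are fixed. Summing \eqref{ALL} over all vertices $y$, with $t=\|y\|+n$, gives
\begin{equation}\label{eq:ALLuniform}
\IP\big(\tau^\xi=\infty,\ t^\xi(y)\geq L\|y\|+n\text{ for some }y\in V\big)\leq Ae^{-Bn}.
\end{equation}

For fixed $\xi$ and $n\in\IN$, let $D_n$ be the event that the following holds for every integer $k\geq n$: the ball $\B_{M(k+1)}$ contains $\bfH^\xi_{k+1}\cap V$, and all vertices of this ball and all edges between them belong to $\Psi'_k$.

\begin{lemma}\label{lem:forget}
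We have $\IP(D_n^c)\leq Ae^{-Bn}$. On $D_n$, the part after time $n$ of any $\xi$-path starting from $(\origin,0)$ is sure.
\end{lemma}

\begin{proof}
The estimate follows from \eqref{AML}, Assumption~\ref{ass:background} and a union bound. On $D_n$ the path stays in $\B_{M(k+1)}$ during $[k,k+1]$, for each $k\geq n$. Whether a mark in this region is active does not depend on the initial background.
\end{proof}

Next we show that no initial background lets the infection spread faster than $\bfeta^*$. We write $f\gtrsim g$ if $\liminf_{\|x\|\to\infty}(f(x)-g(x))/\|x\|\geq0$, where $x\in V$ and $f$ may take the value $+\infty$.

\begin{lemma}\label{lem:transfer}
Let $g:\IR^d\to\IR$ be Lipschitz. If $t^*\gtrsim g$ almost surely, then $t^\xi\gtrsim g$ almost surely, for every $\xi\in\Xi$.
\end{lemma}

\begin{proof}
For $z\in V$ and $k\in\IN$ let $t_{z,k}(x)$ be the first time $t\geq k$ at which a sure path leads from $(z,k)$ to $(x,t)$. Let $N_k$ be the event that there is no recovery mark at $\origin$ up to time $k$. On $N_k$ we have $\origin\in\bfeta^*_k$ and hence $t_{\origin,k}\geq t^*$. Moreover, $N_k$ has positive probability. It is independent of $t_{\origin,k}$, which is determined by the background marks and the marks after time $k$. Therefore $t_{\origin,k}\gtrsim g$ almost surely. By translation invariance and the Lipschitz property, almost surely $t_{z,k}\gtrsim g$ for all $z$ and $k$.

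Almost surely some $D_n$ occurs. In that case Lemma~\ref{lem:forget} gives $t^\xi(x)\geq\min_{z\in\bfeta_n^\xi}t_{z,n}(x)$, with $\min\emptyset=\infty$, except for the finitely many $x$ that are hit by time $n$. Since $\bfeta^\xi_n$ is finite, the claim follows.
\end{proof}

\begin{corollary}\label{cor:survival}
We have $\rho:=\IP(\tau^*=\infty)>0$, and $\IP(\tau^\xi=\infty)\geq\rho$ for all $\xi$.
\end{corollary}

\begin{proof}
If $\rho=0$, then almost surely $t^*=\infty$ outside a finite set. Lemma~\ref{lem:transfer} then gives $t^\xi\gtrsim2L\|\cdot\|$ almost surely. Letting $n\to\infty$ in \eqref{eq:ALLuniform}, we find $\IP(\tau^\xi=\infty)=0$ for every $\xi$, a contradiction. The second claim holds because $\bfeta^*\subset\bfeta^\xi$.
\end{proof}

We write $\PC:=\IP(\,\cdot\mid\tau^*=\infty)$, and $\EC$ and $\Var$ for the expectation and variance under $\PC$.

\section{Asymptotic Shape of the CPDRE}\label{sec:shape}

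Throughout this section $\xi\in\Xi$ is fixed, and $\zeta$ stands for either $\xi$ or $*$. We set $C:=8LM+4$ and fix an integer $n_0\geq2$ such that $Ln^4+2Cn^2\leq n^5$ for all $n\geq n_0$. The scale $n$ is always an integer with $n\geq n_0$.

\subsection{Controlling the Reinfection Times}

We call $(y,t)$ a \textit{descendant} of $(z,k)$ if a $\xi$-path leads from $(z,k)$ to $(y,t)$. A point \textit{survives} if it has descendants at all later times. In that case it has a surviving descendant at each later time, because it has only finitely many descendants at that time. We call $(z,k)\in V\times\IN_0$ \textit{regular} at scale $n$ if it has the following three properties.
\begin{enumerate}[label=(R\arabic*)]
\item Its descendants up to time $k+4n$ lie within distance $4Mn$ of $z$.
\item If it has a descendant at time $k+n$, then it survives.
\item If it survives, then for each $y\in V$ it has a descendant $(y,t)$ with $t\leq k+L\|y-z\|+n$.
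\end{enumerate}
Let $G_n$ be the event that $D_n$ occurs and that all $(z,k)$ with $k\leq n^6$ and $\|z\|\leq M(n^6+1)$ are regular. By \eqref{AML}, \eqref{SC} and \eqref{eq:ALLuniform}, a given point fails to be regular with probability at most $Ae^{-Bn}$. There are polynomially many points to consider, so
\begin{equation}\label{eq:good}
\IP(G_n^c)\leq Ae^{-Bn}.
\end{equation}

\begin{lemma}\label{lem:reinfection}
On $G_n\cap\{\tau^\zeta>2n\}$ we have $\tau^\zeta=\infty$, and the following holds. If $x\in\bfeta^\zeta_u$ with $u\leq n^5$, then every $y\in V$ belongs to $\bfeta^\zeta_t$ for some
\begin{equation*}
t\in\big[u+2n,\ u+L\|y-x\|+Cn\big].
\end{equation*}
\end{lemma}

\begin{proof}
We use two facts about points $(z,k)$ with $z\in\bfeta^\zeta_k$. If $k\leq n^6$, then the point is regular, by the definitions of $D_n$ and $G_n$. If $k\geq n$, then each of its descendants $(y,t)$ satisfies $y\in\bfeta^\zeta_t$. This is trivial for $\zeta=\xi$ and follows from Lemma~\ref{lem:forget} for $\zeta=*$.

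A $\zeta$-path from $(\origin,0)$ that reaches time $2n$ passes through a point $(z_0,n)$. This point survives by (R2), so $\tau^\zeta=\infty$.

Now put $m:=\lceil u\rceil+2n\leq n^6$. We claim that there is $z'\in\bfeta^\zeta_m$ such that $(z',m)$ survives and $\|z'-x\|\leq8Mn$.
\begin{itemize}
\item If $u\leq2n$, let $(z',m)$ be a surviving descendant of $(z_0,n)$. Since $m\leq4n$, the distance bound follows from (R1) for $(\origin,0)$.
\item If $u>2n$, put $k:=\lfloor u\rfloor-n\geq n$ and let $(z,k)$ lie on a $\zeta$-path from $(\origin,0)$ to $(x,u)$. By (R2) this point survives, so it has a surviving descendant $(z',m)$. Since $m\leq k+4n$, the distance bound follows from (R1) for $(z,k)$.
\end{itemize}
By (R3), the point $(z',m)$ has a descendant $(y,t)$ with $m\leq t\leq m+L\|y-x\|+8LMn+n$. As $u+2n\leq m\leq u+3n$, this proves the lemma.
\end{proof}

Let us record what the lemma says about hitting times on $G_n\cap\{\tau^\zeta=\infty\}$. Taking $(x,u)=(\origin,0)$ gives
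\begin{equation}\label{eq:linear}
t^\zeta(y)\leq L\|y\|+Cn\qquad\text{for all }y\in V.
\end{equation}
For $x\in\B_{n^4}$ we may therefore take $u=t^\zeta(x)$, and we obtain
\begin{equation}\label{eq:lipschitz}
|t^\zeta(x)-t^\zeta(y)|\leq L\|x-y\|+Cn\qquad\text{for all }x,y\in\B_{n^4}.
\end{equation}

\subsection{Restarting Procedure}

Each reinfection of $x$ is a fresh chance to start a surviving copy of $\bfeta^*$ from $x$. We make $n$ such attempts.

\begin{lemma}\label{lem:restart}
Let $x\in\B_{n^4}$. There are an event $\cE\subset\{\tau^\zeta=\infty\}$ and a finite random time $\sigma$, defined on $\cE$, with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item On $\cE$ we have $x\in\bfeta^\zeta_\sigma$ and $\sigma\leq t^\zeta(x)+Cn^2$.
\item Given $\cE$, the configuration $\Delta':=\theta_{x,\sigma}\Delta$ has law $\PC$ and is independent of $(t^\zeta(x),\bfxi^\xi_\sigma)$.
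\item $\IP(\{\tau^\zeta=\infty\}\setminus\cE)\leq Ae^{-Bn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define stopping times by $u_0:=t^\zeta(x)$ and $u_{i+1}:=\inf\{t\geq u_i+2n:x\in\bfeta_t^\zeta\}$. On $\{u_i<\infty\}$ put $\tau_i:=\tau^*(\theta_{x,u_i}\Delta)$. Let
\begin{equation*}
F_i:=\{u_i\leq u_0+Cn^2<\infty\text{ and }\tau_l\leq2n\text{ for all }l<i\},\qquad \cE_i:=F_i\cap\{\tau_i=\infty\}.
\end{equation*}
The events $\cE_i$ are disjoint. We set $\cE:=\bigcup_{i<n}\cE_i$ and $\sigma:=u_i$ on $\cE_i$. Then (a) holds, and $\cE\subset\{\tau^\zeta=\infty\}$ by \eqref{eq:glue}.

Since $u_l+2n\leq u_i$ for $l<i$, we have $F_i\in\cF_{u_i}$. For $F\in\cF_{u_i}$ and a measurable set $\Gamma$ of configurations, the strong Markov property gives
\begin{equation*}
\IP\big(F\cap\cE_i\cap\{\theta_{x,u_i}\Delta\in\Gamma\}\big)=\IP(F\cap F_i)\,\rho\,\PC(\Gamma)=\IP(F\cap\cE_i)\,\PC(\Gamma).
\end{equation*}
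The pair $(t^\zeta(x),\bfxi^\xi_{u_i})$ is $\cF_{u_i}$-measurable, so summing over $i<n$ proves (b).

On $G_n\cap\{\tau^\zeta=\infty\}$ we have $u_0\leq Ln^4+Cn$ by \eqref{eq:linear}. Lemma~\ref{lem:reinfection} with $y=x$ then shows inductively that $u_i\leq u_0+iCn\leq n^5$ for all $i\leq n$. If $\cE$ fails on this event, then either $F_n$ occurs or $2n<\tau_i<\infty$ for some $i<n$. The strong Markov property gives $\IP(F_{i+1})\leq(1-\rho)\IP(F_i)$, and therefore
\begin{equation*}
\IP(\{\tau^\zeta=\infty\}\setminus\cE)\leq\IP(G_n^c)+(1-\rho)^n+n\,\IP(2n<\tau^*<\infty).
\end{equation*}
The last probability is at most $\IP(G_n^c)$ by Lemma~\ref{lem:reinfection}. Thus (c) follows from \eqref{eq:good}.
\end{proof}

We write $t^*(y;\Delta')$ for the hitting time computed from $\Delta'$. By (a) and \eqref{eq:glue}, on $\cE$ we have
\begin{equation}\label{eq:subadditive}
t^\zeta(x+y)\leq t^\zeta(x)+t^*(y;\Delta')+Cn^2\qquad\text{for all }y\in V.
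\end{equation}

\subsection{Convergence of the Hitting Times}

\begin{proposition}\label{prop:limit}
There is a convex, positively homogeneous and $L$-Lipschitz function $\mu$ on $\IR^d$ with $\mu(z)\geq\|z\|/M$ such that, $\PC$-almost surely,
\begin{equation*}
t^*(x)=\mu(x)+o(\|x\|)\qquad\text{as }\|x\|\to\infty.
\end{equation*}
\end{proposition}

\begin{proof}
We work under $\PC$. Put $n_j:=\lceil2^{j/3}\rceil$, so that $2^{-j}n_j^2=O(2^{-j/3})$ and $2^j=o(n_j^4)$. By \eqref{eq:good} and the Borel--Cantelli lemma, almost surely $G_{n_j}$ occurs for all large $j$.

\textit{Step 1: dyadic scales.} Let $\ID:=\bigcup_{j\geq0}2^{-j}V$. For $z\in\ID$ and $j$ so large that $2^jz\in V$, define
\begin{equation*}
T_j(z):=2^{-j}t^*(2^jz)\qquad\text{and}\qquad X_j(z):=\min\{T_j(z),\,L\|z\|+1\}.
\end{equation*}
For large $j$ these two variables agree on $G_{n_j}$, by \eqref{eq:linear}.

Fix $y,z\in\ID$. For large $j$ we apply Lemma~\ref{lem:restart} with $\zeta=*$, $x=2^jy$ and $n=n_j$. Outside $\cE$ we let $\Delta'$ be an independent sample from $\PC$. Let $X_j'(z)$ be the variable $X_j(z)$ computed from $\Delta'$. By (b) it has the law of $X_j(z)$ and is independent of $X_j(y)$. By (c), \eqref{eq:good} and \eqref{eq:subadditive}, outside an event of probability at most $Ae^{-Bn_j}$ we have
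\begin{equation*}
T_j(y+z)\leq X_j(y)+X_j'(z)+C2^{-j}n_j^2.
\end{equation*}
The left-hand side is at least $X_j(y+z)$, and for $y=z$ it is at least $2X_{j+1}(z)$. The truncated variables are bounded uniformly in $j$, so it follows that
\begin{align}
\EC[X_j(y+z)]&\leq\EC[X_j(y)]+\EC[X_j(z)]+O(2^{-j/3}),\label{eq:first}\\
\EC[X_{j+1}(z)^2]&\leq\tfrac14\,\EC\big[(X_j(z)+X_j'(z))^2\big]+O(2^{-j/3})\notag\\
&=\EC[X_j(z)^2]-\tfrac12\Var X_j(z)+O(2^{-j/3}).\label{eq:second}
\end{align}
The errors are summable. Hence \eqref{eq:second} shows that the non-negative sequence $\EC[X_j(z)^2]$ converges and that $\sum_j\Var X_j(z)<\infty$. It follows that $\EC[X_j(z)]$ has a limit $\mu(z)$ and that $X_j(z)\to\mu(z)$ almost surely. Consequently, almost surely,
\begin{equation}\label{eq:dyadic}
T_j(z)\longrightarrow\mu(z)\qquad\text{for all }z\in\ID.
\end{equation}

\textit{Step 2: properties of $\mu$.} On $\ID$ the function $\mu$ is subadditive by \eqref{eq:first}. From \eqref{eq:dyadic} and \eqref{eq:linear} we get $\mu(2z)=2\mu(z)$ and $\mu(z)\leq L\|z\|$. On $D_n$ we have $\|x\|\leq M(\max\{t^*(x),n\}+1)$ for all $x$, which gives $\mu(z)\geq\|z\|/M$. Subadditivity and the upper bound make $\mu$ an $L$-Lipschitz function, so it extends to $\IR^d$ with the same properties. The extension is continuous and midpoint convex, hence convex. Since $\mu(\origin)=0$, the function $s\mapsto\mu(sz)/s$ is non-decreasing on $(0,\infty)$. It takes the same value at $s$ and $2s$, so it is constant.

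\textit{Step 3: all vertices.} Let $\delta>0$ and choose a finite $\delta$-net $Z\subset\ID$ in the ball $\{z\in\IR^d:\|z\|\leq2\}$. If $2^j\leq\|x\|<2^{j+1}$, then $\|x-2^jz\|\leq\delta2^j$ for some $z\in Z$. For large $j$, \eqref{eq:lipschitz} and Step~2 therefore give
\begin{equation*}
\frac{|t^*(x)-\mu(x)|}{\|x\|}\leq2L\delta+C2^{-j}n_j+\max_{z\in Z}|T_j(z)-\mu(z)|.
\end{equation*}
By \eqref{eq:dyadic} the right-hand side tends to $2L\delta$, and $\delta$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The first assertion is Corollary~\ref{cor:survival}. By Proposition~\ref{prop:limit}, the set $U:=\{z\in\IR^d:\mu(z)\leq1\}$ is a compact convex neighbourhood of the origin. It is defined through $\bfeta^*$ alone, so it does not depend on $\xi$.

\textit{Hitting times.} We have $t^*\gtrsim\mu$ almost surely under $\IP$. Indeed, on $\{\tau^*=\infty\}$ this follows from Proposition~\ref{prop:limit}, and otherwise $t^*=\infty$ outside a finite set. Lemma~\ref{lem:transfer} thus gives $t^\xi\gtrsim\mu$ almost surely. For the opposite bound we apply Lemma~\ref{lem:restart} with $\zeta=\xi$ and $x=\origin$. By \eqref{eq:subadditive}, (b) and Proposition~\ref{prop:limit}, almost surely on $\cE$,
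\begin{equation*}
t^\xi(y)\leq t^*(y;\Delta')+Cn^2=\mu(y)+o(\|y\|).
\end{equation*}
Letting $n\to\infty$ in (c), we conclude that
\begin{equation}\label{eq:hitting}
t^\xi(x)=\mu(x)+o(\|x\|)\qquad\text{almost surely on }\{\tau^\xi=\infty\}.
\end{equation}

\textit{Coupling times.} For $x\in V$ let $\hat t(x):=\inf\{t\geq0:x\in\bfK^\xi_t\cap\bfH^\xi_t\}$, so that $\hat t(x)\geq t^\xi(x)$. We apply Lemma~\ref{lem:restart} with $\zeta=\xi$ and $x\in\B_{n^4}$, and put $\xi':=\bfxi^\xi_\sigma(x+\cdot)$. Survival of $\bfeta^*$ implies survival for every initial background, so (b) and \eqref{FC} yield
\begin{equation*}
\IP\big(\origin\notin\bfK^{\xi'}_n(\Delta')\,\big|\,\cE\big)\leq\sup_{\chi\in\Xi}\PC(\origin\notin\bfK_n^\chi)\leq\rho^{-1}Ae^{-Bn}.
\end{equation*}
Suppose that $\cE$ occurs and $\origin\in\bfK^{\xi'}_n(\Delta')$. If $t\geq\sigma+n$ and $x\in\bfeta^{V,\xi}_t$, then a $\xi$-path leads to $(x,t)$ from $V\times\{\sigma\}$. Hence one leads there from $(x,\sigma)$, and hence one from $(\origin,0)$. This shows that $\hat t(x)\leq\sigma+n$. By (a) and (c), we thus have
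\begin{equation*}
\hat t(x)\leq t^\xi(x)+2Cn^2<\infty
\end{equation*}
on $\{\tau^\xi=\infty\}$, except on an event of probability at most $Ae^{-Bn}$. Letting $n\to\infty$ for fixed $x$ shows that $\hat t(x)$ is almost surely finite on $\{\tau^\xi=\infty\}$. Choosing instead $n=\max\{n_0,\lceil\|x\|^{1/3}\rceil\}$, the Borel--Cantelli lemma shows that \eqref{eq:hitting} also holds for $\hat t$.

\textit{The inclusions.} Let $\varepsilon\in(0,1)$. Recall that $\mu$ is Lipschitz and $\mu\geq\|\cdot\|/M$. By the above, almost surely on $\{\tau^\xi=\infty\}$ there is a finite $R$ such that
\begin{equation*}
(1-\tfrac\varepsilon2)\mu(z)-R\leq t^\xi(x)\leq\hat t(x)\leq(1+\tfrac\varepsilon2)\mu(z)+R\qquad\text{for all }x\in V\text{ and }z\in x+Q.
\end{equation*}
For all large $t$, the first inequality shows that $t^\xi(x)\leq t$ implies $\mu(z)\leq(1+\varepsilon)t$. This means that $\bfH^\xi_t\subset(1+\varepsilon)tU$. Likewise, for all large $t$ the last inequality shows that $\mu(z)\leq(1-\varepsilon)t$ implies $\hat t(x)<t$. Since $\bfK^\xi_t\cap\bfH^\xi_t$ increases with $t$, this gives $(1-\varepsilon)tU\subset\bfK^\xi_t\cap\bfH^\xi_t$.
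\end{proof}

\begin{remark}
If the background marks are also reflection invariant, as in~\cite{RS}, then $t^*(x)$ and $t^*(-x)$ have the same law under $\PC$. In that case $\mu$ is a norm and $U$ is its unit ball.
\end{remark}

\end{document}
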